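# A short proof of the sample-path large deviation principle for generalized Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchini stated a sample-path large deviation principle for the Hill–Lane–Sudderth urn with a continuous urn function $\pi:[0,1]\to[0,1]$. We give a short, self-contained proof. For $0<\pi<1$ it takes about a page and uses neither Mogulskii's theorem nor Varadhan's lemma. Two further lemmas allow $\pi$ to equal $0$ or $1$ on arbitrary closed sets. For some such $\pi$ the original statement is false. We prove it for every $\pi$ for which it is true, characterize these $\pi$, and find the correct rate function for all the others.

## 1. Introduction

### Setting

Let $\pi:[0,1]\to[0,1]$ be continuous, with modulus of continuity $\omega$. The urn of Hill, Lane and Sudderth [9], started as in [6], is the following process. Put $X_0=0$, let $X_1$ be uniform on $[0,1]$, and write $x_k=X_k/k$. For $k\ge1$, given the past, the draw $\xi_k=X_{k+1}-X_k$ is $1$ (black) with probability $\pi(x_k)$ and $0$ (white) otherwise.

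Let $\chi_n$ interpolate linearly the values $\chi_n(k/n)=X_k/n$. It belongs to
$$\mathcal Q=\{\varphi:[0,1]\to\mathbb R\ \text{Lipschitz}:\ \varphi(0)=0,\ 0\le\dot\varphi\le1\ \text{a.e.}\},$$
which is compact in the supremum norm. For $\varphi\in\mathcal Q$ and $t>0$ put $u_\varphi(t)=\varphi(t)/t$ and $p_\varphi(t)=\pi(u_\varphi(t))$. The *cost* of $\varphi$ is
$$I(\varphi)=\int_0^1D(\dot\varphi\,\|\,p_\varphi)\,dt,\qquad D(v\|p)=v\log\frac vp+(1-v)\log\frac{1-v}{1-p}\in[0,\infty].$$
Throughout, a product with a zero factor is zero.

We say that $\chi_n$ satisfies the *large deviation principle* (LDP) with rate function $I$ if $I$ is lower semicontinuous and
$$\limsup_n\tfrac1n\log P(\chi_n\in C)\le-\inf_CI,\qquad\liminf_n\tfrac1n\log P(\chi_n\in O)\ge-\inf_OI$$
for all closed $C$ and open $O$ in $\mathcal Q$. By compactness, every rate function on $\mathcal Q$ is good.

### Previous results

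Franchini [6, Theorem 1] asserts the LDP with rate function $I$, written there as $J-S_\pi$. His hypothesis is that $\pi$ has a modulus of continuity $f>0$ with $\epsilon\int_\epsilon^1f(z)z^{-2}dz\to0$ as $\epsilon\to0$. Every continuous $\pi$ satisfies it: for $f(z)=\omega(z)+z$ this quantity equals $\int_1^{1/\epsilon}f(\epsilon y)y^{-2}dy$, which tends to $0$ by dominated convergence.

For $0<\pi<1$, his proof combines Mogulskii's theorem, Varadhan's lemma, a continuity lemma for $S_\pi$ and a discretization lemma. His later paper [7] follows the same route for strictly positive probabilities and non-binary increments. To allow the values $0$ and $1$, [6, §§3.1.3–3.1.4] sorts paths into families according to the intervals they cross, introduces two discontinuous approximations of $\pi$, and compares the resulting variational problems. That argument assumes that $\{0<\pi<1\}$ has finitely many components.

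For affine reinforcement, Bryc, Minda and Sethuraman [2] had earlier proved a path LDP for a family of such processes. Budhiraja, Waterbury and Zoubouloglou [3, 4] prove LDPs for the final composition in affine models with several colours.

### The statement needs a correction

**Example.** Take the Lipschitz function $\pi(x)=\min\{1,\max\{0,3x-1\}\}$.

If the first draw is white, then $X_1<2/3$. Hence $x_2<1/3$, and all later draws are white. If the first draw is black, then $X_1>1/3$. Hence $x_2>2/3$, and all later draws are black.

So the open set $\{\varphi:1/4<\varphi(1)<3/4\}$ has probability zero for $n\ge4$. But it contains $\varphi(t)=t/2$, which has cost zero. Thus [6, Theorem 1] fails for this $\pi$.

The obstruction is that the first few draws move $x_k$ by a macroscopic amount. Call $a\in[0,1]$ *reachable* if, for every $\rho>0$, we have $P(|x_m-a|<\rho)>0$ for infinitely many $m$. The set $A$ of reachable points is closed. Define
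$$I_A(\varphi)=\begin{cases}I(\varphi)&\text{if }u_\varphi(t)\in A\text{ for all }t\in(0,1],\\ \infty&\text{otherwise,}\end{cases}\qquad G=\{a:0<\pi(a)<1\}.$$

**Theorem.** *Let $\pi:[0,1]\to[0,1]$ be any continuous function.*

**(a)** *$\chi_n$ satisfies the LDP with good rate function $I_A$.*

**(b)** *$\chi_n$ satisfies the LDP with good rate function $I$ if and only if $G\subset A$. This holds in particular if $[0,1]\setminus G$ has Lebesgue measure zero, or if $\pi$ is nonincreasing.*

**(c)** *Suppose instead that the urn starts at a time $m_n\to\infty$, with $m_n=o(n)$ and $x_{m_n}$ uniform on $[0,1]$. Take $\chi_n$ linear on $[0,m_n/n]$. Then the LDP holds with good rate function $I$, with no further condition on $\pi$.*

Part (b) is Franchini's theorem in every case where it is true. It covers all $\pi$ with $0<\pi<1$, as well as the Pólya, majority and subtractive urns discussed in [6]. Parts (a) and (c) repair the remaining cases, one by changing the rate function and the other by changing the start.

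Accessibility was already considered by Franchini. He restricts to a reachable *interval* for deterministic starts [6, Corollary 2], and assumes a sufficiently large initial urn in [8]. In the Example $A=\{0,1\}$, so an interval does not suffice.

### What is new

Sections 2 and 3 give the complete proof for $0<\pi<1$. They apply two classical devices directly to the urn: an exponential martingale for the upper bound, and a relative entropy estimate for the lower bound (see [5] for background). No large deviation theorem is quoted, and continuity of $S_\pi$ is never needed. The upper bound holds unchanged when $\pi$ takes the values $0$ and $1$.

Section 4 proves the general lower bound. Regularizing a path first is a standard plan when transition rates can vanish; see [4], and [1] for that problem in continuous time. Here one explicit modification of the path, and an average over $X_1$, replace the classification and approximation arguments of [6]. To my knowledge these two steps, the Example and the corrected theorem are new.

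### Notation

Put $g=-\log\pi$ and $\bar g=-\log(1-\pi)$. These are continuous maps into $[0,\infty]$, and
$$D(v\|\pi(x))=H(v)+v\,g(x)+(1-v)\,\bar g(x),\tag{1}$$
where $H(v)=v\log v+(1-v)\log(1-v)\in[-\log2,0]$. Exchanging the colours replaces $\varphi(t)$ by $t-\varphi(t)$ and $\pi(x)$ by $1-\pi(1-x)$, and preserves the cost. We also use the elementary bound
$$|\chi_n(t)/t-x_k|\le1/k\qquad\text{for }1\le k\le nt\le k+1.\tag{2}$$

## 2. The upper bound, for every $\pi$

Let $\Lambda(\lambda,p)=\log(1-p+pe^\lambda)$. Then $D(v\|p)=\sup_{\lambda\in\mathbb R}\{\lambda v-\Lambda(\lambda,p)\}$ for all $v,p\in[0,1]$. For a bounded measurable function $\lambda$ on $[0,1]$ put
$$F_\lambda(\varphi)=\int_0^1\big[\lambda\dot\varphi-\Lambda(\lambda,p_\varphi)\big]\,dt\le I(\varphi).$$
If $\lambda$ is a step function, $F_\lambda$ is continuous on $\mathcal Q$. Indeed, the first term is a finite linear combination of increments of $\varphi$, and bounded convergence applies to the second. Moreover,
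$$I=\sup\{F_\lambda:\lambda\text{ a step function}\}.\tag{3}$$
To see this, fix $\varphi$ and list the rationals, starting with $0$. Let $\lambda_j(t)$ maximize the integrand among the first $j$ of them. Then $F_{\lambda_j}(\varphi)\uparrow I(\varphi)$ by monotone convergence, and each $\lambda_j$ is an a.e. limit of uniformly bounded step functions. This proves (3), and shows that $I$ is lower semicontinuous.

Fix a step function $\lambda$. By successive conditioning,
$$Z_n=\exp\sum_{k=1}^{n-1}\Big[\lambda(k/n)\,\xi_k-\Lambda\big(\lambda(k/n),\pi(x_k)\big)\Big]$$
has mean one. The function $\lambda$ has finitely many jumps and $\Lambda$ is Lipschitz in $p$, so (2) gives the deterministic bound
$$|\log Z_n-nF_\lambda(\chi_n)|\le C_\lambda\Big(1+\sum_{k=1}^{n-1}\omega(1/k)\Big)=o(n).$$
By Markov's inequality, $P(F_\lambda(\chi_n)>c)\le e^{-cn+o(n)}$ for every real $c$.

Let $C$ be closed and $c<\inf_CI$. By (3) and compactness, finitely many of the open sets $\{F_\lambda>c\}$ cover $C$. Hence $P(\chi_n\in C)\le e^{-cn+o(n)}$. This is the upper bound with rate function $I$.

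## 3. The lower bound when $0<\pi<1$

It suffices to prove, for each $\varphi\in\mathcal Q$, that
$$\liminf_n\tfrac1n\log P(\|\chi_n-\varphi\|<\delta)\ge-I(\varphi)\qquad\text{for all }\delta>0.\tag{4}$$

We use two standard inequalities, which do not require $0<\pi<1$. Let $B$ be an event of positive probability determined by $X_1,\dots,X_m$. Let $\tilde P$ be a law of $(X_1,\dots,X_n)$ that agrees with $P(\cdot\,|B)$ up to time $m$. Suppose that it then draws black with probabilities $q_k$, which may depend on the past. For every event $\Gamma$,
$$\tilde P(\Gamma)\log\frac1{P(\Gamma)}\le\log2+\log\frac1{P(B)}+\sum_{k=m}^{n-1}\tilde E\,D(q_k\|\pi(x_k)).\tag{5}$$
Indeed, by the chain rule the last two terms add up to the relative entropy of $\tilde P$ with respect to $P$. By Jensen's inequality this is at least $D(\tilde P(\Gamma)\|P(\Gamma))$, which is at least the left side minus $\log2$.

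The second is Hoeffding's inequality [10]: a sum $S$ of at most $k$ independent centred Bernoulli variables satisfies
$$P(|S|\ge z)\le2e^{-2z^2/k}\qquad(z>0).\tag{6}$$

Now suppose $0<\pi<1$ on $[0,1]$. Apply (5) with $m=1$, no conditioning, $\Gamma=\{\|\chi_n-\varphi\|<\delta\}$, and $q_k$ equal to
$$v_k=n\big[\varphi((k+1)/n)-\varphi(k/n)\big].\tag{7}$$
Under $\tilde P$ the draws are independent. By (6) and a union bound, $\|\chi_n-\varphi\|\to0$ in probability, so $\tilde P(\Gamma)\to1$.

For a.e. $t$, taking $k=\lfloor nt\rfloor$, we have $v_k\to\dot\varphi(t)$, and $x_k\to u_\varphi(t)$ in probability. The function $D(v\|\pi(x))$ is bounded and continuous on $[0,1]^2$. By bounded convergence, the right side of (5) is $nI(\varphi)+o(n)$. This gives (4), and completes the proof of Franchini's theorem for $0<\pi<1$. ∎

## 4. The lower bound in general

The argument of Section 3 has trouble only near times where $p_\varphi\in\{0,1\}$. We first arrange that the path uses a single colour near each such time.

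A *run* is a time interval on which a path has constant slope $0$ or constant slope $1$. Call $\psi\in\mathcal Q$ *tame* if $I(\psi)<\infty$ and the following hold.

- **(T1)** $\psi$ is linear near $0$. Thus $u_\psi$ and $p_\psi$ extend continuously to $[0,1]$.
- **(T2)** Every $t$ with $p_\psi(t)\in\{0,1\}$ has a neighbourhood in $[0,1]$ that is a run. If $t=1$, the slope of this run is $p_\psi(1)$.

**Lemma 1.** *Let $I(\varphi)<\infty$ and $\delta>0$. There is a tame $\psi$ with $\|\psi-\varphi\|<\delta$ and $I(\psi)<I(\varphi)+\delta$ whose initial slope is a value of $u_\varphi$.*

*Proof.* Write $u=u_\varphi$ and $p=p_\varphi$. If $p$ takes no value in $(0,1)$, then $p\equiv0$ or $p\equiv1$. Finite cost then forces $\dot\varphi=p$, so $\varphi$ is already tame.

Otherwise fix $t_1\in(0,1)$ with $0<p(t_1)<1$. For $0<\eta<\min\{p(t_1),1-p(t_1),1/e\}$ put
$$L=\{t\in(0,1):p(t)<\eta\},\qquad\kappa=\int_L\dot\varphi\,g(u)\,dt.$$
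By (1), $\dot\varphi\,g(u)$ is integrable, so it vanishes a.e. on $\{p=0\}$. Hence $\kappa\to0$ as $\eta\to0$.

*Construction.* Modify $\varphi$ on each component $(\alpha,\beta)$ of $L$, noting that $p=\eta$ at any endpoint in $(0,1)$.

- If $\beta<1$, run from $(\alpha,\varphi(\alpha))$ to the ray $t\mapsto u(\beta)t$, with slope $1$ from below or slope $0$ from above. Then follow the ray to $(\beta,\varphi(\beta))$. The ray is reached in time because $0\le\varphi(\beta)-\varphi(\alpha)\le\beta-\alpha$. If $\alpha=0$, we start on it.
- If $\beta=1$, use slope $0$ throughout. In this case $\alpha\ge t_1$.

Do the same, with the colours exchanged, on $\{p>1-\eta\}$. This gives a path $\psi\in\mathcal Q$. Off the two modified sets we have $\psi=\varphi$ and $\dot\psi=\dot\varphi$ a.e. By symmetry it suffices to make the estimates on $L$.

*Distance.* On a component, both paths take values in $[\varphi(\alpha),\varphi(\beta)]$. Since $g(u)\ge1$ on $L$, we get $|\psi-\varphi|\le\int_L\dot\varphi\le\kappa$ there.

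*Cost of white draws.* If $\beta<1$, then $u_\psi$ is monotone on the component and takes only values that $u$ takes on its closure. If $\beta=1$, then $|u_\psi-u|\le\kappa/t_1$. So on $L$ we have $p_\psi\le\eta'$, where $\eta'=\eta+\omega(\kappa/t_1)\to0$. Take $\eta$ small enough that $\eta'<1$. Then $\bar g(u_\psi)\le-\log(1-\eta')$ on $L$.

*Cost of black draws.* We claim that on each component the ray and the run each contribute at most $\int_\alpha^\beta\dot\varphi\,g(u)\,dt$ to $\int\dot\psi\,g(u_\psi)\,dt$.

The ray contributes at most $(\varphi(\beta)-\varphi(\alpha))\log(1/\eta)$, and $\log(1/\eta)\le g(u)$ on $L$. A run of slope $0$ contributes nothing.

On a run of slope $1$ we have $u_\psi(t)=1-w/t$, with $w=\alpha-\varphi(\alpha)>0$. On $[\alpha,\beta]$ the original path satisfies
$$t(1-u)\ge w,\qquad t\dot u=\dot\varphi-u\le\dot\varphi\,(1-u),\qquad\text{and hence}\qquad\frac{w\,\dot u}{(1-u)^2}\le\dot\varphi.$$
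Substituting first $x=1-w/t$ and then $x=u(t)$, we obtain
$$\int_{\rm run}g(u_\psi)\,dt=\int_{u(\alpha)}^{u(\beta)}\frac{w\,g(x)}{(1-x)^2}\,dx\le\int_\alpha^\beta\dot\varphi\,g(u)\,dt.$$
(Make the substitutions with $g\wedge\ell$ in place of $g$, and let $\ell\to\infty$.) This proves the claim.

Since $H\le0$, the cost of $\psi$ on $L$ is at most $2\kappa-\log(1-\eta')$, which tends to $0$. So we can fix $\eta$ with $\|\psi-\varphi\|<\delta/2$ and $I(\psi)<I(\varphi)+\delta/2$.

*Tameness.* At times in $(0,1)$ that are not interior to one of the new runs, $\eta\le p_\psi\le1-\eta$. The same holds at time $1$, unless a component ends there. If a component of $L$ ends there, the final slope is $0$ and $p_\psi(1)\le\eta'<1$. The other colour is symmetric. So (T2) holds on $(0,1]$.

Finally, either a component starts at $0$, or unmodified times accumulate at $0$. In both cases there are arbitrarily small $\epsilon>0$ such that $\eta\le p_\psi(\epsilon)\le1-\eta$ and $u_\psi(\epsilon)$ is a value of $u$. Replace $\psi$ on $[0,\epsilon]$ by its chord. This makes it tame, moves it by at most $\epsilon$, and adds at most $\epsilon\log(1/\eta)$ to its cost. Take $\epsilon$ small. ∎

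A tame path may still cross zeros of $\pi$ with slope $1$. The uniform start handles this, because averaging over it turns the sum of $g$ along the run into an integral.

**Lemma 2.** *Every tame path $\psi$ whose initial slope $a$ is reachable satisfies (4).*

*Proof.* Write $u=u_\psi$, and fix $\delta,\theta\in(0,1)$.

*Step 1: a tube around the path.* Every $t_0\in[0,1]$ lies in a relatively open interval $N$ for which there is a relatively open set $V\supset u(\overline N)$ with one of these properties:

1. $g$ is bounded on $V$;
2. $\psi$ has slope $0$ near $\overline N$;
3. $\psi$ has slope $1$ near $\overline N$, and $\int_Vg(x)(1-x)^{-1}dx<\infty$.

Indeed, if $p_\psi(t_0)>0$ we can arrange property 1. Otherwise (T2) gives either property 2, or $t_0<1$ and $\psi(t)=t-w$ near $t_0$. In the last case, finite cost means that $g(1-w/t)$ is integrable near $t_0$. Since $g(u(t_0))=\infty$, this forces $w>0$, and so $t_0>0$. Substituting $x=1-w/t$ shows that $g$ is integrable near $u(t_0)<1$, which gives property 3.

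Cover $[0,1]$ by finitely many such intervals $N$, and do the same with the colours exchanged. Choose $0<\rho<\delta/3$ so that, for each of these finitely many pairs $(N,V)$ and all $x\in[0,1]$,
$$t\in N\ \text{ and }\ |x-u(t)|<2\rho\quad\text{imply}\quad x\in V.$$

*Step 2: the change of measure.* Since $a$ is reachable, we can fix $m$ such that $B=\{|x_m-a|<\rho\}$ has positive probability and $\sum_{k\ge m}2e^{-2\rho^2k}<\theta$. Because $X_m-X_1$ is an integer, $X_m$ has a density bounded by $1$. Let $Y_m$ have the law of $X_m$ given $B$. It takes values in $[0,m]$, with density at most $K=1/P(B)$.

Define $v_k$ from $\psi$ as in (7). For $m\le k<n$, let the increments $Y_{k+1}-Y_k$ be Bernoulli with means $v_k$, independent of each other and of $Y_m$. Put
$$y_k=Y_k/k,\qquad T_k=\{|y_k-u(k/n)|<2\rho\}.$$
For large $n$, (T1) gives $n\psi(m/n)=am$. Hence
$$y_k-u(k/n)=\frac{Y_m-am+S_k}{k},$$
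where $|Y_m-am|<\rho m$ and $S_k$ is the centred sum of the increments. By (6), the events $T_m,\dots,T_n$ hold simultaneously with probability at least $1-\theta$. Also $y_{\lfloor nt\rfloor}\to u(t)$ in probability for each $t>0$.

Apply (5) with this $B$ and $\Gamma=\{\|\chi_n-\psi\|<\delta\}$. Take $q_k=v_k$ before the first $k\ge m$ with $|x_k-u(k/n)|\ge2\rho$, and $q_k=\pi(x_k)$ from that time on. Up to that time the process has the law of $Y$. If that time never comes, then $\|\chi_n-\psi\|\le2\rho+m/n<\delta$ for large $n$. So $\tilde P(\Gamma)\ge1-\theta$. Since $D\ge0$ and $D(p\|p)=0$, we get
$$(1-\theta)\log\frac1{P(\Gamma)}\le\log\frac2{P(B)}+\sum_{k=m}^{n-1}E\big[D(v_k\|\pi(y_k));\,T_k\big].\tag{8}$$

*Step 3: the sum in (8) is at most $nI(\psi)+o(n)$.* In (1), split $g=(g\wedge\ell)+(g-\ell)^+$, and split $\bar g$ likewise. The truncated version of (1) is bounded and continuous. As in Section 3, its contribution divided by $n$ converges, and the limit is at most $I(\psi)$. By symmetry it remains to show that
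$$\lim_{\ell\to\infty}\limsup_n\frac1n\sum_{k=m}^{n-1}v_k\,E\big[(g(y_k)-\ell)^+;\,T_k\big]=0.$$

Fix one pair $(N,V)$ and consider the terms with $k/n\in N$, for large $n$. On $T_k$ we have $y_k\in V$. Under property 1 these terms vanish for large $\ell$. Under property 2 they vanish because $v_k=0$.

Under property 3 all these draws are black, so $W=k-Y_k$ does not depend on $k$. Condition on the increments of $Y$. Then $W$ lies in an interval $J$ of length $m$ and has density at most $K$. So $y_k=1-W/k$ has density at most $Kn\,\mathbf 1\{k(1-x)\in J\}$ at $x$. For each $x\in[0,1)$, at most $2m/(1-x)$ integers $k$ satisfy $k(1-x)\in J$. These terms therefore contribute at most
$$2Km\int_V\frac{(g(x)-\ell)^+}{1-x}\,dx,\tag{9}$$
which tends to $0$ as $\ell\to\infty$ by dominated convergence.

Now divide (8) by $n$, let $n\to\infty$, and then let $\theta\to0$. ∎

## 5. Proof of the Theorem

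**(a)** Since $A$ is closed, $I_A$ is lower semicontinuous. If $I_A(\varphi)<\infty$, the paths given by Lemma 1 have reachable initial slopes. Applying Lemma 2 to them gives (4) for $\varphi$, and hence the lower bound.

For the upper bound, suppose that $a=u_\varphi(t)\notin A$ for some $t>0$. Then there is $\rho>0$ such that $|x_k-a|\ge2\rho$ almost surely for all large $k$. By (2), the neighbourhood $\{\psi:|u_\psi(t)-a|<\rho\}$ of $\varphi$ has probability zero for all large $n$. Adding these neighbourhoods to the open cover in Section 2 gives the upper bound with $I_A$.

**(b)** If $a\in G\setminus A$, the path $t\mapsto at$ has finite cost. As just shown, it also has a neighbourhood of probability zero for large $n$. So the LDP with $I$ fails.

Conversely, suppose $G\subset A$. The initial slope $a$ of a tame path satisfies $D(a\|\pi(a))<\infty$. So either $a\in G$, or $a=\pi(a)\in\{0,1\}$. If $\pi(0)=0$, then $\pi<1$ near $0$. For every $m$, with positive probability $X_1$ is small and the first $m$ draws are white, so $0\in A$. Similarly, $\pi(1)=1$ implies $1\in A$. Thus Lemma 2 applies to every tame path, and Lemma 1 gives (4) for every $\varphi$. The upper bound is in Section 2.

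For the two sufficient conditions, fix $a\in G$ and consider the sequence of draws "black if and only if $x_k<a$". By induction it keeps $|X_k-ak|\le1$. So $a\in A$ provided that, for almost every $X_1$, each of these draws has positive probability.

- If $\pi$ is nonincreasing, each has probability at least $\min\{\pi(a),1-\pi(a)\}$.
- If $[0,1]\setminus G$ is null, then almost surely all of the countably many ratios $(X_1+j)/k$, $0\le j<k$, lie in $G$.

**(c)** In Section 2, start the sum defining $Z_n$ at $k=m_n$. This adds $O(m_n)=o(n)$ to the error.

In Lemma 2, take $m=m_n$, and let $a\in[0,1]$ be arbitrary. The condition $\sum_{k\ge m}2e^{-2\rho^2k}<\theta$ holds for large $n$, and $m/n\to0$. We have $P(B)\ge\rho$, and the density of $Y_m$ is at most $K=1/(\rho m)$. So the constant $2Km$ in (9) is $2/\rho$, independently of $n$, and the rest of the proof is unchanged. Thus (4) holds for every tame path, and by Lemma 1 for every path. ∎

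**Remark (other initial conditions).** In the proof of (a), the uniform law of $X_1$ is used only under property 3. That case is needed only if $\pi$ or $1-\pi$ has a zero in $(0,1)$ near which its logarithm is integrable. If there is no such zero, for instance if $0<\pi<1$ on $(0,1)$, the same proof gives (a) for any initial law at any fixed starting time.

## References

1. A. Agazzi, L. Andreis, R. I. A. Patterson, D. R. M. Renger, *Large deviations for Markov jump processes with uniformly diminishing rates*, arXiv:2102.13040.
2. W. Bryc, D. Minda, S. Sethuraman, *Large deviations for the leaves in some random trees*, Adv. Appl. Probab. 41 (2009), 845–873.
3. A. Budhiraja, A. Waterbury, *Empirical measure large deviations for reinforced chains on finite spaces*, arXiv:2205.09291.
4. A. Budhiraja, A. Waterbury, P. Zoubouloglou, *Large deviations for empirical measures of self-interacting Markov chains*, arXiv:2304.01384.
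5. P. Dupuis, R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.
6. S. Franchini, *Large deviations for generalized Polya urns with arbitrary urn function*, Stochastic Process. Appl. 127 (2017), 3372–3411; arXiv:1412.5762.
7. S. Franchini, *Large deviations for generalized Pólya urns with nonbinary increments*, arXiv:2506.22234.
8. S. Franchini, *Cumulant generating function of the Hill–Lane–Sudderth urn model*, arXiv:2611.23778.
9. B. M. Hill, D. Lane, W. Sudderth, *A strong law for some generalized urn processes*, Ann. Probab. 8 (1980), 214–226.
10. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
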